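\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Examples}[Theorem]{Examples}
\numberwithin{equation}{section}

\begin{document}

\title[Secant defective Koszul manifolds]{Secant defective manifolds with Koszul coordinate ring}
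\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\p^N$ be a complex manifold whose homogeneous coordinate ring is Koszul. We prove that if $X$ is secant defective, then its general entry locus is a smooth complete intersection of quadrics, and that if the secant defect exceeds eight, then $X$ itself is a complete intersection. For Koszul manifolds of any dimension and codimension, this answers the question of Lazarsfeld and Van de Ven on the size of the secant defect, with the sharp constant. The bound extends to manifolds lying in the smooth locus of a Koszul variety with the same secant variety. The proof combines the Koszul dual Lie superalgebra with the Barth--Larsen Theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\p^N$ be a non-degenerate projective manifold of dimension $n$, with secant variety $SX$ and {\it secant defect} $\delta=2n+1-\dim(SX)$. The secant lines through a general point $p\in SX$ meet $X$ along a set $\Sigma_p$ of dimension $\delta$, the {\it entry locus}. Complete intersections can have any defect. When $SX\neq\p^N$, however, the largest known value is $\delta=8$, attained by the Cayley plane in $\p^{26}$. Whether larger values occur is a question going back to Lazarsfeld and Van de Ven \cite{LV}; see also \cite{Zak,Landsberg,Nash2}. Zak's Theorem on Linear Normality gives $\delta\leq n/2$ in this situation \cite{Zak}.

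Ionescu and Russo \cite{Russo,IR} studied the problem when $\Sigma_p$ is a quadric hypersurface (QEL-manifolds), or a union of such (LQEL-manifolds). They conjectured a classification which would give $\delta\leq 8$ for QEL-manifolds other than quadrics \cite[Remark 3.8]{IR}. For LQEL-manifolds other than quadrics, Russo proved that $2^{[(\delta-1)/2]}$ divides $n-\delta$ if $\delta\geq3$ \cite{Russo}, and Fu that $\delta\leq(n+8)/3$ \cite{Fu}. These bounds grow with $n$. Homogeneous varieties with $SX\neq\p^N$ do satisfy $\delta\leq8$, by classification \cite{Zak,Kaji}. One can also approach the problem through the equations of $X$. If $X$ is defined by quadrics whose trivial syzygies are generated by linear ones, then the entry loci are quadrics \cite{HKS,Vermeire}. If $X$ is defined by quadrics and $n>2N/3$, then $X$ is a complete intersection \cite{IR2}.

Here we settle the question for manifolds whose coordinate ring is {\it Koszul}, assuming nothing about the entry locus or the codimension. This class contains all rational homogeneous manifolds, and all their general sections by hyperplanes and quadrics. It is not contained in the class of LQEL-manifolds, see Examples~\ref{examples}. We do not settle the question for arbitrary manifolds.

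In Theorem~\ref{entry} we show that the general entry locus of a defective Koszul manifold is a smooth irreducible complete intersection of quadrics. The affine cone over $X$ is the set of elements of degree one and square zero in a graded Lie superalgebra. The main observation is that an entry locus generates a {\it finite dimensional} subalgebra. Hilbert's Syzygy Theorem then forces this subalgebra to stop in degree two.

The main result is Theorem~\ref{bound}: {\it a Koszul manifold with $\delta\geq9$ is a complete intersection of quadrics, and its secant variety is $\p^N$}. We prove it in a relative form, which also applies to manifolds not defined by quadrics. The proof follows the entry loci along a complete curve in $SX$, degenerate members included. This gives an identity between Chern characters, whose part in $H^8$ contradicts the Barth--Larsen Theorem unless we are dealing with a complete intersection. On a single quadric, the identity corresponds to the relation in $K$-theory found by Nash \cite{Nash1}. The device of reading off a mixed coefficient of a Chern character by means of the Barth--Larsen Theorem also occurs, on the conormal variety, in Fedorov's classification of manifolds with smooth dual \cite[Lemma 2.1]{Fedorov}.

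Section 4 draws two consequences. An $n$-dimensional manifold in $\p^M$, $M\leq 2n-8$, whose section ring is Koszul is a complete intersection, and this range is optimal. A Koszul manifold with $\delta\geq3$ is Fano, and its index is given by a formula extending the one in \cite[Theorem 3.7]{IR}.

\section{Preliminaries}

The ground field is $\C$. Varieties are reduced and irreducible, and a manifold is a smooth projective variety. We write $\p^N=\p(V)$ for the space of lines in $V$, and $\widehat Z\subset V$ for the affine cone over $Z\subset\p^N$.

\begin{Definition}
A graded algebra $R$ with $R_0=\C$ is {\it Koszul} if $\C$ has a linear free resolution over $R$. A non-degenerate variety $Z\subsetneq\p^N$ is {\it Koszul} if its homogeneous coordinate ring $R=\Sym(V^*)/I$ is.
\end{Definition}

In this case $I$ is generated by its space of quadrics $I_2$; see \cite{PP} for the basic theory. Our standing hypothesis is the following. The main case is $X=Z$.
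\begin{equation}\label{hyp}
\parbox{10.6cm}{$Z\subset\p^N$ is a Koszul variety of dimension $m$, and $X$ is a manifold of dimension $n$ and secant defect $\delta\geq1$, contained in the smooth locus of $Z$ and such that $SX=SZ$.}
\end{equation}

Put $L_2=I_2^*$. For $a,b\in V$, let $a^2\in L_2$ be evaluation at $a$, and let $[a,b]=(a+b)^2-a^2-b^2$. Thus $\widehat Z=\{a\mid a^2=0\}$, and the tangent space to $\widehat Z$ at $x$ is
\[T_x=\{a\in V\mid [x,a]=0\}.\]
Along $X$ these spaces form a subbundle $T\subset V\otimes\O_X$ of rank $m+1$. The map $\ad x=[x,\cdot\,]$ identifies $V/T$ with a subbundle of $L_2\otimes\O_X(1)$.

Let $U\subset V$ be the cone over $SX$, and $E_p\subset V$ its tangent space at a smooth point $p$. General fibres of Gauss maps are linear \cite[Chapter I, \S2]{Zak}. So for general $p\in U$ there is a vector space $\Pi_p\subset U$ which coincides near $p$ with $\{p'\in U\mid E_{p'}=E_p\}$.

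On the blow-up of $X\times X$ along the diagonal, the secant and tangent lines form a subbundle $\mathcal U\subset V\otimes\O$ of rank two. Let $S=\p(\mathcal U)$, let $\sigma:S\to SX$ be the natural map, and let $\Delta\subset S$ be the inverse image of the exceptional divisor. A point of $S$ determines two points $[u],[v]\in X$ and a point $[p]\in SX$. We denote by $h_1,h_2,\xi$ the corresponding hyperplane classes, and by $T_u,T_v$ the two pull-backs of $T$. The involution of $S$ exchanging $[u]$ and $[v]$ fixes $\Delta$ pointwise. Put $S^\circ=\sigma^{-1}(SX\setminus X)$. On $S^\circ\setminus\Delta$ we always scale the vectors so that $p=u+v$.

\begin{Lemma}\label{fibres}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] In $\Pic(S^\circ)$ we have $h_1=h_2=:h$ and $\Delta=h-\xi$. The class $h$ is ample on the fibres of $\sigma|_{S^\circ}$, and $\Delta$ meets every component of each of them.
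\item[(ii)] Let $p\in U$ be general. The fibre $S_p=\sigma^{-1}([p])$ is smooth of pure dimension $\delta$, and $S_p\setminus\Delta$ is dense in it. On $S_p\setminus\Delta$ we have $T_u+T_v=E_p$. At every point of $S_p$ we have $T_u,T_v\subset E_p$ and
\[[p,T_u]=[v,E_p],\qquad [p,T_v]=[u,E_p].\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $\det\mathcal U=\O(\Delta-h_1-h_2)$. Hence the divisors $\{[p]=[u]\}$ and $\{[p]=[v]\}$ have classes $\xi-h_2+\Delta$ and $\xi-h_1+\Delta$. Both are disjoint from $S^\circ$, which gives the relations. A fibre of $\sigma|_{S^\circ}$ maps injectively to $X\times X$, so $h$ and $\Delta$ are ample on it. Its components have dimension at least $\delta\geq1$, so they meet $\Delta$.

(ii) By (i), $\Delta$ dominates $SX$, and the first assertion follows from generic smoothness. The addition map $\widehat X\times\widehat X\to U$ is a submersion at all points over $p$, and it extends to $\widehat Z\times\widehat Z\to U$. So $T_u+T_v=E_p$ outside $\Delta$, and there $[v,E_p]=[v,T_u]=[p,T_u]$. By continuity $T_u,T_v\subset E_p$ on all of $S_p$. The spaces $[v,E_p]$ therefore have constant dimension, and $[p,T_u]\subset[v,E_p]$ everywhere.

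Consider now a point of $S_p\cap\Delta$, with $u=v=x$. The tangent bundle of $\widehat X\setminus\{0\}$ dominates $U$, so its map to $U$ is a submersion at $(x,p)$. Every $b\in E_p$ is thus the derivative $\dot p$ along some arc $(x(t),p(t))$ in this bundle. Differentiating $[x(t),p(t)]=0$ gives $[x,b]=-[p,\dot x]\in[p,T_x]$.
\end{proof}

The manifold $X$ projects isomorphically into $\p^{2n+1-\delta}$. The Barth--Larsen Theorem therefore takes the following form.

\begin{Proposition}[\cite{Barth,Larsen}]\label{BL}
The restriction $H^i(\p^N,\Z)\to H^i(X,\Z)$ is an isomorphism for $i\leq\delta-1$. In particular, if $\delta\geq3$, then $H^1(X,\O_X)=0$ and $\Pic(X)$ is generated by $\O_X(1)$.
\end{Proposition}

\section{The Koszul dual and the geometry of entry loci}

This section is devoted to the following structure theorem and to its more precise form, Proposition~\ref{structure}.

\begin{Theorem}\label{entry}
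Let $X\subset\p^N$ be a Koszul manifold of secant defect $\delta\geq1$. There is an integer $k\geq1$ such that the general entry locus of $X$ is a smooth irreducible complete intersection of $k$ quadrics in a linear space $\p^{\delta+k}$. In particular, $X$ is an LQEL-manifold if and only if it is a QEL-manifold, if and only if $k=1$.
\end{Theorem}

We first recall the standard facts on Koszul duality that we need; see \cite[Chapters 1 and 2]{PP}, \cite{GKR} and \cite[Section 10]{Avramov}. The quadratic dual $R^!$ of the coordinate ring $R$ of $Z$ is the enveloping algebra of a graded Lie superalgebra $L=\bigoplus_{j\geq1}L_j$, in which $L_j$ has the parity of $j$. This superalgebra is generated by $L_1=V$, and its bracket $L_1\times L_1\to L_2$ is the one of Section 1. For odd $y$ we have $y^2=\frac12[y,y]$ and
\[(\ad y)^2=\ad(y^2),\qquad [y^2,y]=0.\]

Since $R$ is Koszul, $\Ext_{R^!}(\C,\C)=R$, and $\Ext^i$ lies in internal degree $i$. These groups are computed by the Chevalley--Eilenberg complex $C(L)$. This complex is the free graded commutative algebra on $\bigoplus L_j^*$, where we give $L_j^*$ homological degree $j-1$, with differential dual to the bracket. Thus $C(L)$ is a free resolution of $R$ over $A=\Sym(V^*)$:
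\begin{equation}\label{CE}
\cdots\to A\otimes(L_3^*\oplus{\textstyle\bigwedge^2}L_2^*)\to A\otimes L_2^*\to A\to R\to0.
\end{equation}

The next lemma is known to experts. Part (ii) is an instance of the finiteness properties of homotopy Lie algebras discussed in \cite{AH}.

\begin{Lemma}\label{koszul}
Let $Z$ be a Koszul variety.
\begin{enumerate}
\item[(i)] If $x$ is a smooth point of $\widehat Z$, the kernel of $\ad x:L_2\to L_3$ is $[x,V]$.
\item[(ii)] If $j\geq3$ is odd and $y\in L_j$ satisfies $y^2=0$, then $y=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) In \eqref{CE}, the summand $\bigwedge^2L_2^*$ gives the trivial syzygies between the quadrics, and these vanish at $x$. So the fibre $I\otimes_A\C(x)$ is the cokernel of the transpose $L_3^*\to L_2^*$ of $\ad x$. Since $x$ is a smooth point, taking differentials embeds this fibre in $V^*$. Hence $L_3^*\to L_2^*\to V^*$ is exact, and we dualize.

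(ii) We have $C(L)\otimes_A\C=C(L_{\geq2})$. The cohomology of $L_{\geq2}$ is therefore $\Tor^A(R,\C)$, which has finite dimension by Hilbert's Syzygy Theorem. So the minimal graded free resolution of $\C$ over the enveloping algebra of $L_{\geq2}$ has finite length. Suppose that $y\neq0$ and $y^2=0$. By the Poincar\'e--Birkhoff--Witt Theorem, this enveloping algebra is free over its subalgebra $\C[y]/(y^2)$. Then $\C$ has finite projective dimension over $\C[y]/(y^2)$, which is false.
\end{proof}

Let $\Pi\subset V$ be a subspace. The differential at $x$ of the squaring map $\Pi\to L_2$ is $\ad x|_\Pi$. Suppose that its rank is constant near a point $p\in\Pi$. By the constant rank theorem, the solutions of $x^2=p^2$ in a small neighbourhood of $p$ in $\Pi$ form a connected complex submanifold $F$, and
\begin{equation}\label{rank}
T_pF=\ker(\ad p|_\Pi),\qquad [x,\Pi]=[p,\Pi]\quad\text{for all }x\in F.
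\end{equation}
Indeed, both $[x,\Pi]$ and $[p,\Pi]$ are the tangent space at $p^2$ to the image of that neighbourhood. Let $\Lambda\subset\Pi$ be the linear span of $F$.

\begin{Proposition}\label{twostep}
With this notation, $[\Lambda,[\Lambda,\Lambda]]=0$.
\end{Proposition}

\begin{proof}
Put $w=p^2$ and $M_j=(\ad p)^{j-1}\Pi\subset L_j$, so that
\[M_{2i+1}=(\ad w)^i\,\Pi,\qquad M_{2i+2}=(\ad w)^i\,[p,\Pi].\]
For $x\in F$ we have $(\ad x)^2=\ad w$. Together with \eqref{rank} this shows that $M_j=(\ad x)^{j-1}\Pi$ for all $j$. Hence $[x,M_j]=M_{j+1}$, and by linearity $[\Lambda,M_j]\subset M_{j+1}$.

Let $\g\subset L$ be the subalgebra generated by $\Lambda$. Then $\g_1=\Lambda$ and $\g_{j+1}=[\Lambda,\g_j]$, so $\g_j\subset M_j$. Moreover $[w,x]=[x^2,x]=0$ for $x\in F$, so $\ad w$ annihilates $\g$. On the other hand, the kernels of the powers of $\ad p$ form an increasing chain of subspaces of $\Pi$, which stabilizes. So $\ad w$ is injective on $M_j$ for large $j$. It follows that $\g_j=0$ for large $j$.

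Suppose that $\g_3\neq0$, and let $j\geq3$ be the largest odd integer with $\g_j\neq0$. Then $\g_{j+2}=0$, hence $\g_i=0$ for all $i\geq j+2$. In particular $\g_{2j}=0$, so every element of $\g_j$ has square zero. This contradicts Lemma~\ref{koszul}(ii).
\end{proof}

Now assume \eqref{hyp}, take $p\in U$ general and put $\Pi=\Pi_p$. The points of $\Pi$ near $p$ are also general in $U$ and have the same Gauss fibre, so the rank condition holds. We write $\Lambda_p$ for the resulting space $\Lambda$, and put
\[Q_p=[\Lambda_p,\Lambda_p]\subset L_2,\qquad k=\dim Q_p,\qquad r=m+1+k-\dim\Lambda_p.\]
Note that $\Lambda_p\subset\Pi_p\subset E_p$. Also $k\geq1$, because $0\neq p^2\in Q_p$.

\begin{Proposition}\label{structure}
Assume \eqref{hyp} and let $p\in U$ be general.
\begin{enumerate}
\item[(i)] At every point of $S_p$ we have $u,v\in\Lambda_p$ and $Q_p\subset[u,E_p]\cap[v,E_p]$.
\item[(ii)] At every point of $S_p\setminus\Delta$ there is an exact sequence
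\[0\to T_u\cap T_v\to\Lambda_p\xrightarrow{(\ad u,\,\ad v)}Q_p\oplus Q_p\to0.\]
In particular $\dim(E_p/\Lambda_p)=2r$.
\item[(iii)] The spaces $\Lambda_p$ and $Q_p$ define rational maps from $SX$ to Grassmannians.
\item[(iv)] If $r=0$, then $SX=\p^N$ and $Z$ is a complete intersection of quadrics.
\end{enumerate}
\end{Proposition}

\begin{proof}
We omit the subscript $p$ from $E$, $\Pi$, $\Lambda$ and $Q$.

Fix a point $(u,v)$ of $S_p\setminus\Delta$. The addition map $\alpha:\widehat Z\times\widehat Z\to U$ is a submersion near $(u,v)$. Let $(u',v')$ be a nearby pair with $u'+v'\in F$; then $T_{u'}+T_{v'}=E$. For $s$ near $1$, the point $su'+s^{-1}v'$ is a smooth point of $U$ close to $p$, and its tangent space contains $T_{u'}+T_{v'}$. So this point lies in $\Pi$. Its square is $[u',v']=p^2$, so it lies in $F$. Letting $s$ vary, we obtain $u',v'\in\Lambda$.

Thus, near $(u,v)$, the submanifold $\alpha^{-1}(F)$ is contained in $\Lambda\times\Lambda$. In particular $u,v\in\Lambda$. Passing to tangent spaces and using \eqref{rank}, we get
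\begin{equation}\label{star}
a\in T_u,\quad b\in T_v,\quad a-b\in\Pi,\quad [p,a]=[p,b]\quad\Longrightarrow\quad a,b\in\Lambda.
\end{equation}
Taking $a=b$ gives $T_u\cap T_v\subset\Lambda$.

(i) By continuity, $u,v\in\Lambda$ on all of $S_p$. Proposition~\ref{twostep} gives $[u,Q]=0$, so $Q\subset[u,V]$ by Lemma~\ref{koszul}(i). This means that $Q\otimes\O(h)$ is contained in the subbundle $V/T_u$ of $L_2\otimes\O(h)$. Since $\O(-h)$ has no non-zero sections on $S_p$, the composition
\[Q\otimes\O(h)\to V/T_u\to(V/E)\otimes\O\]
vanishes. Hence $Q\subset[u,E]$, and symmetrically $Q\subset[v,E]$.

(ii) By (i) and Lemma~\ref{fibres}(ii), the map $\ad p:T_v\to L_2\otimes\O$ has constant rank on $S_p$, and its image contains $Q\otimes\O$. Its kernel $K$ equals $T_u\cap T_v$ outside $\Delta$, so $K\subset\Pi\otimes\O$ everywhere. We obtain a homomorphism of trivial bundles
\[Q\otimes\O\to T_v/K\to(E/\Pi)\otimes\O,\]
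which must be constant on each connected component of $S_p$. Each component meets $\Delta$, so it is preserved by the involution of $S$. The homomorphism therefore takes the same value at $(u,v)$ and at $(v,u)$.

Given $\nu\in Q$, choose $a\in T_u$ and $b\in T_v$ with $[p,a]=[p,b]=\nu$. We have just shown that $a-b\in\Pi$, so $a,b\in\Lambda$ by \eqref{star}. Their images in $Q\oplus Q$ are $(0,\nu)$ and $(\nu,0)$. This proves surjectivity, and the kernel is $\Lambda\cap T_u\cap T_v=T_u\cap T_v$. Hence $\dim\Lambda=2(m+1)-\dim E+2k$, that is, $\dim(E/\Lambda)=2r$.

(iii) By (ii), \eqref{star} and \eqref{rank},
\[Q=[p,\Pi\cap T_u]\cap[p,\Pi\cap T_v],\qquad \Lambda=\{c\in\Pi\mid[p,c]\in Q\}.\]
These formulas define rational maps on $S$, constant on the general fibre of $\sigma$.

(iv) If $r=0$, then $E=\Lambda\subset U$, so $U=E$ is linear. As $Z$ is non-degenerate, $U=\Lambda=V$. Then $L_2=Q=[u,V]$ has dimension $N-m$, so $I$ is generated by $N-m$ quadrics.
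\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{entry}}]
Take $Z=X$. By Proposition~\ref{structure}(ii), $\dim\Lambda_p=\delta+2k$ and $[p,\Lambda_p]=Q_p$. So the space
\[\Lambda'=\{a\in\Lambda_p\mid[p,a]\in\C p^2\}\]
has dimension $\delta+k+1$. The restriction of $I_2$ to $\Lambda_p$ is $Q_p^*$. Hence the scheme $\Sigma=X\cap\p(\Lambda')$ is cut out by $k$ quadrics in $\p^{\delta+k}$.

Let $[x]\in\Sigma$. If $[p,x]\neq0$, scale $x$ so that $[p,x]=p^2$. Then $(p-x)^2=0$, and $(x,p-x)$ is a point of $S_p\setminus\Delta$. If $[p,x]=0$, then $p\in T_x$, and $x$ comes from a point of $S_p\cap\Delta$. In both cases Lemma~\ref{fibres}(ii) shows that the kernel of $\ad p$ on $T_x$ has dimension $\delta$. So $\dim(T_x\cap\Lambda')\leq\delta+1$. Therefore $\Sigma$ is a smooth complete intersection of dimension $\delta\geq1$, and in particular it is irreducible.

Conversely, if $(u,v)\in S_p\setminus\Delta$, then $u\in\Lambda_p$ and $[p,u]=p^2$. So these points $[u]$ form a dense open subset of $\Sigma$, and $\Sigma=\Sigma_p$.
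\end{proof}

\section{Bounding the secant defect}

We come to the main result.

\begin{Theorem}\label{bound}
Let $X\subset Z\subset\p^N$ be as in \eqref{hyp}. If $\delta\geq9$, then $SX=\p^N$ and $Z$ is a complete intersection of quadrics. In particular, a Koszul manifold has secant defect at most $8$ if it is not a complete intersection, or if its secant variety is not $\p^N$.
\end{Theorem}

If $\dim(SX)=n+1$, then $SX$ is a cone with vertex at every point of $X$, hence is linear. In that case $X=Z$ is a quadric hypersurface and there is nothing to prove. For the rest of this section we assume \eqref{hyp}, together with
\[\delta\geq3,\qquad\dim(SX)\geq n+2.\]

Let $S^\circ\xrightarrow{g}Y\to SX\setminus X$ be the Stein factorization of $\sigma|_{S^\circ}$. The variety $Y$ is normal. We often omit $g^*$ from the notation. The natural map $T_u\to V/T_v$ vanishes along $\Delta$, so it induces
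\[\psi:T_u\to(V/T_v)(-\Delta).\]
The next lemma controls the degenerate entry loci.

\begin{Lemma}\label{codimtwo}
There are a reflexive subsheaf $E\subset V\otimes\O_Y$, with general fibre $E_p$, and a closed subset $B\subset S^\circ$ of codimension at least two, such that the following hold on $S^\circ\setminus B$. The morphism $g$ is smooth, $g^*E$ is a locally free subsheaf of $V\otimes\O$ containing $T_u$ and $T_v$, and $\psi$ maps $T_u$ onto $(g^*E/T_v)(-\Delta)$.
\end{Lemma}

\begin{proof}
Over a dense open subset of $Y$, the morphism $g$ is smooth and the spaces $E_p$ form a subbundle $E$. Let us check the assertion on $\psi$ there. Choose local generators $u,v,p$ of the three tautological line bundles. In $\mathcal U$ we have $v\equiv ep$ modulo $u$, where $e$ is a local equation of $\Delta$. Thus $[v,t]=e[p,t]$ for $t\in T_u$, and $\ad v$ identifies $\psi$ with $\ad p$. The assertion now follows from Lemma~\ref{fibres}(ii).

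It remains to treat the generic points of finitely many prime divisors $D\subset S^\circ$ which do not dominate $Y$. By Proposition~\ref{BL}, $\Pic(S)$ is generated by $h_1,h_2,\Delta,\xi$. So $\Pic(S^\circ)$ is generated by $h$ and $\xi$. As $D$ misses the general fibre, on which $h$ is ample, $\O(D)$ is a power of $\O(\xi)$. Since $g_*\O_{S^\circ}=\O_Y$, we get $D=g^*D'$ for an effective Cartier divisor $D'$. This divisor is reduced and irreducible, because $D$ is.

The variety $Y$ is smooth at the general point of $D'$, and a local equation $z$ of $D'$ pulls back to a local equation of $D$. Since $D\to D'$ is generically smooth, $g$ is smooth at the general point of $D$.

Let $Y_0$ be the normalization of $SX$. On the smooth loci of $Y$ and $Y_0$, let $E_Y$ and $E_{Y_0}$ be the affine tangent bundles, that is, the tangent bundles of the punctured total spaces of $\O(-1)$, taken modulo $\C^*$. Both are subsheaves of $V\otimes\O$. At the generic point of $D$, which is not in $\Delta$, their pull-backs satisfy
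\[E_Y\subset T_u+T_v\subset E_{Y_0}.\]
The first inclusion holds because $g$ is smooth there, so that $E_Y$ is the sum of the tangent spaces to $\widehat X$ at $u$ and $v$. The second holds because the addition map, on the smooth locus of $\widehat Z\times\widehat Z$, lifts to the normalization of $U$.

At the general point of $D'$, the finite map $Y\to Y_0$ has the form $(z,z_2,\ldots)\mapsto(z^d,z_2,\ldots)$. Hence $E_{Y_0}/E_Y\simeq\O/(z^{d-1})$ there. As $z$ is a uniformizer of the local ring of $D$, we find that $T_u+T_v$ is the pull-back of $E_Y+z^jE_{Y_0}$ for some $j\geq0$. We take this module as the stalk of $E$ at the generic point of $D'$. These finitely many conditions define the required reflexive sheaf.
\end{proof}

Cut $SX$ by a general linear space of codimension $\dim(SX)-1$. The resulting curve is disjoint from $X$. Let $C$ be a component of its inverse image in $Y$, and put $S_C=g^{-1}(C)$. By Bertini's Theorem, $C$ is a smooth projective curve along which $E$ is locally free, and $S_C$ is a manifold of dimension $\delta+1$. Moreover $B\cap S_C$ has codimension at least two in $S_C$, so all fibres of $S_C\to C$ are reduced. The divisor $\Delta\cap S_C$, again denoted by $\Delta$, is smooth and its components dominate $C$.

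By Proposition~\ref{structure}(iii), the spaces $\Lambda_p$ and $Q_p$ extend to subbundles $\Lambda\subset E|_C$ and $Q\subset L_2\otimes\O_C$.

\begin{Proposition}\label{identity}
In $H^*(S_C,\Q)$ put
\[\beta_u=\ch T_u+e^h\ch Q-\ch\Lambda,\qquad\beta_v=\ch T_v+e^h\ch Q-\ch\Lambda.\]
Then
\begin{equation}\label{main}
e^{h-\xi}\beta_u+\beta_v=\ch(E/\Lambda).
\end{equation}
\end{Proposition}

\begin{proof}
We work on $S_C$. The inclusion $T_u\to E$ extends across $B$. It is injective on each fibre, because its composition with $E\to V\otimes\O$ is. So $E/T_u$ is a vector bundle.

Over a dense open subset of $C$, Proposition~\ref{structure}(i) gives a map $\theta:Q\to(E/T_u)(-h)$ such that the composition
\begin{equation}\label{theta}
Q\xrightarrow{\theta}(E/T_u)(-h)\to(V/T_u)(-h)\subset L_2\otimes\O
\end{equation}
is the inclusion of $Q$. We claim that $\theta$ has no poles.

Otherwise there are a point $c\in C$, with local parameter $z$, and a local section $\nu$ of $Q$ at $c$, such that $\theta(\nu)$ has a pole along the reduced fibre $g^{-1}(c)$. For a suitable $j\geq1$, the section $z^j\theta(\nu)$ is regular near this fibre and does not vanish identically on it. Its image in $L_2\otimes\O$ is $z^j\nu$, which does vanish on the fibre. Along the fibre, the kernel of $E/T_u\to V/T_u$ is the trivial bundle with fibre $\ker(E_c\to V)$. So we get a non-zero section of a sum of copies of $\O(-h)$ on $g^{-1}(c)$. This is impossible by Lemma~\ref{fibres}(i), and the claim follows.

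By \eqref{theta}, $\theta$ is injective on each fibre, so $Q(h)$ is a subbundle of $E/T_u$. Let $P_u\subset E$ be its inverse image, and define $P_v$ in the same way. Over the general point of $C$ we have
\[P_u=\{a\in E_p\mid[u,a]\in Q_p\}.\]
It follows that $\Lambda$ is a subbundle of both $P_u$ and $P_v$, and that $P_u=P_v$ along $\Delta$. We thus obtain a homomorphism
\[P_u/\Lambda\to(E/P_v)(-\Delta).\]
Both sides are bundles of rank $r$, by Proposition~\ref{structure}(ii). By Lemma~\ref{codimtwo} the homomorphism is surjective outside $B$, since already $T_u$ maps onto the target. Its determinant vanishes on no divisor, so it is an isomorphism. Now $\ch(P_u/\Lambda)=\beta_u$, $\ch(P_v/\Lambda)=\beta_v$ and $\Delta=h-\xi$, which gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{bound}}]
We compute in $H^*(S_C,\Q)$ modulo classes of degree greater than $8$. We have $\xi^2=0$ and $\xi h^\delta>0$. So $h^j$ and $\xi h^{j-1}$ are linearly independent for $1\leq j\leq4$. Every class coming from $H^2(C,\Q)$ is a multiple of $\xi$.

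As $\delta\geq9$, Proposition~\ref{BL} shows that $\ch T_u$ and $\ch T_v$ are given by one and the same polynomial in $h$. Hence
\[\beta_u=\beta_v=f(h)+\xi(ae^h+b),\qquad\ch(E/\Lambda)=2r+c\,\xi,\]
for a polynomial $f$ and rational numbers $a,b,c$. Then \eqref{main} reads
\[\bigl(f(h)+\xi(ae^h+b)\bigr)\bigl(1+e^h-\xi e^h\bigr)=2r+c\,\xi.\]
Separating the terms without $\xi$ from those with $\xi$, we get two congruences of formal power series in $h$:
\begin{align*}
f(h)(1+e^h)&\equiv2r\pmod{h^5},\\
(ae^h+b)(1+e^h)-e^hf(h)&\equiv c\pmod{h^4}.
\end{align*}
Eliminate $f$ and put $t=e^h$. This gives
\begin{equation}\label{taylor}
\frac{2rt}{1+t}\equiv(at+b)(1+t)-c\pmod{(t-1)^4}.
\end{equation}
The third derivative at $t=1$ is $3r/4$ on the left and $0$ on the right. Therefore $r=0$, and Proposition~\ref{structure}(iv) finishes the proof.
\end{proof}

\begin{Remark}
For the Cayley plane we have $n=16$, $\delta=8$, $k=1$ and $r=8$. Proposition~\ref{BL} then stops at $H^7$, and the argument gives \eqref{taylor} only modulo $(t-1)^3$. This yields $a=-r/4=-2$, as it should, since $Q$ is spanned by $p^2$. Thus the bound is sharp, and it is the second generator of $H^8$ which allows the Cayley plane to exist.
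\end{Remark}

\section{Two applications}

Hartshorne's Conjecture predicts that an $n$-dimensional manifold in $\p^M$ is a complete intersection if $M<3n/2$. The first application gives the exact range for manifolds with Koszul section ring. Linear normality is part of the conclusion.

\begin{Theorem}\label{hartshorne}
Let $X\subsetneq\p^M$ be a non-degenerate manifold of dimension $n$ such that the ring $\bigoplus_{j\geq0}H^0(X,\O_X(j))$ is Koszul. If $M\leq2n-8$, then $X$ is a complete intersection of quadrics. The statement fails for $M=2n-7$.
\end{Theorem}

\begin{proof}
A Koszul algebra is generated in degree one. So the given ring is the coordinate ring of the linearly normal model $X'\subset\p^N$ of $X$, where $N\geq M$. The projection $X'\to X$ is an isomorphism, so its centre misses $SX'$. Hence $\dim(SX')\leq M$ and $\delta(X')\geq9$. By Theorem~\ref{bound}, $X'$ is a complete intersection of quadrics and $SX'=\p^N$. Thus $N=M$ and $X=X'$.

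For the last assertion, take the isomorphic projection of the Cayley plane to $\p^{25}$.
\end{proof}

The second application concerns smaller defects. For $k=1$ it gives back the index $(n+\delta)/2$ of \cite[Theorem 3.7]{IR}.

\begin{Proposition}\label{fano}
Let $X\subset\p^N$ be a Koszul manifold with $\delta\geq3$, and let $k$ be as in Theorem~{\rm\ref{entry}}. Then $X$ is a Fano manifold, with Picard group generated by $\O_X(1)$ and index
\[i(X)=\frac{n+\delta+1-k}{2}\geq\delta.\]
We have $i(X)=\delta$ if and only if $X$ is a complete intersection.
\end{Proposition}

\begin{proof}
The case of a quadric hypersurface is clear, so we may use Section 3 with $Z=X$. By Proposition~\ref{BL} we can write $-K_X=ih$, and then $c_1(T)=(i-n-1)h$. Restrict the part of \eqref{main} in $H^2$ to a general fibre. We get $rh+2(i-n-1+k)h=0$. Since $\dim\Lambda_p=\delta+2k$, we have $r=n+1-\delta-k$. Therefore
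\[i=\delta+\frac r2=\frac{n+\delta+1-k}{2}.\]
Here $r\geq0$, and $r=0$ implies that $X$ is a complete intersection, by Proposition~\ref{structure}. Conversely, a complete intersection of quadrics has $i=2n+1-N\leq\delta$.
\end{proof}

\begin{Examples}\label{examples}
(i) Linearly normal rational homogeneous manifolds are Koszul \cite{IM}. The Koszul property is preserved on adjoining a variable, and on dividing by a regular element of degree one or two \cite{BF}. So general sections of these manifolds, or of cones over them, by hyperplanes and quadrics are Koszul.
\vskip4pt

(ii) A smooth complete intersection of $c$ quadrics with $n\geq c+2$ has $k=c$, by Proposition~\ref{fano}. So every value of $k$ occurs in Theorem~\ref{entry}.
\vskip4pt

(iii) A general quadric section of the Cayley plane has $n=15$, $\delta=6$, $k=2$ and index $10$. Its secant variety is a cubic hypersurface, and it is not an LQEL-manifold. The construction of \cite[Examples 3.3(ii)]{IR}, applied to a homogeneous manifold, also gives $k=2$.
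\end{Examples}

\begin{Remark}
Apart from the fact that $Z$ is defined by quadrics, the Koszul property enters only through Lemma~\ref{koszul}, which serves to prove the inclusion $Q_p\subset[u,V]$. Theorems~\ref{entry} and \ref{bound} hold for every manifold defined by quadrics which satisfies this inclusion along the general entry locus. We do not know whether smoothness alone implies it. The question of Lazarsfeld and Van de Ven thus remains open in general, even for manifolds defined by quadrics.
\end{Remark}

\end{document}
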